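# Temporal Lyapunov Spectra of Extended Systems: Absence of Degenerate Bands

Claude

*Autonomous unpublished manuscript*

**Abstract.** The chronotopic description of an extended system uses integrated densities of Lyapunov exponents, and it presupposes that the spectra are strictly monotonic. We prove this property for the temporal spectrum of lattices with independent random multipliers of either sign and Hölder continuous distribution. The result holds in every dimension, for every finite-range coupling and for every spatial growth rate. Unless the coupling is a pure shift, no finite fraction of the exponents can merge in the thermodynamic limit. Exponents whose indices differ by a fixed fraction of the volume are therefore separated by a gap that does not depend on the system size.

## I. Introduction

The linear stability of a system with many degrees of freedom is summarized by its Lyapunov spectrum. When the exponents are plotted against their index divided by the volume, they are expected to approach a limit curve [1,2]. Lepri, Politi and Torcini [3] extended this picture to perturbations growing at a rate $\mu$ in space and $\lambda$ in time. They count such perturbations with two integrated densities, $n_\lambda(\mu,\lambda)$ and $n_\mu(\mu,\lambda)$, obtained by inverting the temporal and the spatial spectrum.

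The inversion requires strict monotonicity. In Ref. [3] this follows from explicit formulas for homogeneous chains, and it is observed numerically for chaotic ones. The entropy potential proposed afterwards [4] relies on the same property, since a flat portion of the spectrum would be a corner of the potential.

Flat portions, which we call degenerate bands, do occur. The whole spectrum is degenerate for uncoupled maps, and it becomes so for a coupled chain when $\mu\to\infty$ [3]. The analysis and simulations of Ref. [5] indicate that globally coupled chaotic units also have an asymptotically flat spectrum. Thus the mere presence of a coupling is not enough to remove the degeneracy.

For random matrices of a fixed size, the classical criteria for simplicity of the spectrum [6,7] give no bound on the gaps. Explicit bounds have been obtained when noise acts on all matrix entries, with constants depending on the dimension [8,9]. Size-independent information is available for isotropic ensembles [10]. Drogin [11] has recently obtained gaps of the order of the inverse dimension for models with dense noise, such as transfer matrices with GOE blocks. In those models the number of random variables per step is of the order of the squared dimension. A coupled map lattice has a sparse Jacobian with one multiplier per site, and we know of no published result that excludes degenerate bands for it.

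Here we exclude them for independent multipliers. No condition is imposed on the signs, on the strength of the coupling or of the noise, or on the lattice dimension. The mechanism is related to Daido's coupling sensitivity [12]. Over $N$ steps the noise spreads the logarithmic amplifications inside a degenerate band by an amount of order $\sqrt N$. The coupling allows perturbations to select the best local amplifications at a smaller cost. This would produce a volume growth faster than the spectrum permits. The main work is to justify this picture when contributions can cancel and the Lyapunov vectors are unknown.

Section II introduces the models. In Section III we state the theorem, derive some estimates on minors and construct the limit spectrum. In Section IV we assume that a degenerate band exists and show that, in a suitable norm, its spread is much smaller than $\sqrt N$. Section V proves the opposite bound. Some remarks on what remains open are collected in Section VI.

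## II. Lattice Models with Random Multipliers

Consider the coupled map lattice

$$y^i_{n+1}=f\Big(\sum_s a_s\,y_n^{i+s}\Big) \tag{1}$$

on the torus $(\mathbb Z/L\mathbb Z)^d$, of volume $V=L^d$. The coefficients $a_s$, $s\in\mathbb Z^d$, are real, and finitely many of them are nonzero. The diffusive chain corresponds to $d=1$, $a_0=1-\varepsilon$ and $a_{\pm1}=\varepsilon/2$. Open-flow chains have $a_1\ne a_{-1}$.

A perturbation $\delta y^i_n=e^{\mu\cdot i}u^i_n$, with $\mu\in\mathbb R^d$ and $u$ periodic, evolves according to

$$u_{n+1}=m_nDu_n,\qquad (Du)^i=\sum_s a_se^{\mu\cdot s}u^{i+s}. \tag{2}$$

Here $m_n$ is the diagonal matrix of the local multipliers.

As in the random-multiplier models of Ref. [3], we take the multipliers to be independent and identically distributed. We assume that they are real and bounded, and that for some $\beta>0$

$$\mathbb P(|m-x|\le t)\le C\,t^{\beta}\qquad\text{for all }x\in\mathbb R,\ t>0. \tag{3}$$

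Every bounded density satisfies (3), and so do densities with finitely many integrable power singularities. By moving a constant into $D$ we may suppose that $|m|\le1$. A diagonal matrix of independent multipliers will be called a *layer*.

The letter $C$ denotes constants that may change from line to line. In Section III they depend only on the distribution of $m$. Afterwards they may also depend on the coefficients of $D$.

## III. Lyapunov Analysis in the Thermodynamic Limit

### A. Temporal Lyapunov Exponents

Let $\lambda_1(\mu)\ge\dots\ge\lambda_V(\mu)\ge-\infty$ be the Lyapunov exponents of Eq. (2). Writing $x^+=\max(x,0)$, define

$$h_L(\mu,\lambda)=\frac1V\sum_j\big(\lambda_j(\mu)-\lambda\big)^+ . \tag{4}$$

This function is convex in $\lambda$, and its right derivative is minus the fraction of exponents above $\lambda$. Up to the sign, it is the temporal expression of the entropy potential of Ref. [4].

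**Theorem.**

*(a) As $L\to\infty$, $h_L$ converges locally uniformly to a continuous function $h(\mu,\lambda)$.*

*(b) Suppose that at least two coefficients $a_s$ are nonzero. Then $n_\lambda=-\partial h/\partial\lambda$ exists everywhere and is jointly continuous in $(\mu,\lambda)$. Locally uniformly,*

$$\frac1V\,\#\{j:\lambda_j(\mu)>\lambda\}\longrightarrow n_\lambda(\mu,\lambda). \tag{5}$$

*For every $\mu$, the function $n_\lambda(\mu,\cdot)$ takes all values in $(0,1)$. Its generalized inverse, the temporal spectrum, is finite and strictly decreasing on $(0,1)$.*

Part (a) is preparatory, and part (b) is the main result. Its hypothesis cannot be weakened. If only one $a_s$ is nonzero, all exponents coincide by the law of large numbers.

The theorem has a direct finite-size consequence. Given $\delta>0$ and a compact set $\mathcal K\subset\mathbb R^{d+1}$, there is $g>0$ such that, for all large $L$,

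$$\lambda_j(\mu)-\lambda_{j'}(\mu)\ge g\qquad\text{whenever } j'-j\ge\delta V\text{ and }(\mu,\lambda_j(\mu))\in\mathcal K. \tag{6}$$

This follows from (5) and the uniform continuity of $n_\lambda$ on compact sets.

### B. Random Minors

For a matrix $A$, let $x_1(A)\ge x_2(A)\ge\cdots$ be the logarithms of its singular values, and let $X_k(A)$ be the sum of the first $k$ of them. We denote by $A[J,I]$ the minor with rows $J$ and columns $I$, equal to 1 for empty sets. Weyl's inequalities [13] will be used freely. In particular, a perturbation of rank $\kappa$ changes the number of singular values above any threshold by at most $\kappa$.

The expansion of volumes of all dimensions is measured by

$$\Psi(A)=\tfrac12\log\det(1+A^{t}A)=\tfrac12\log\sum_{|J|=|I|}A[J,I]^2 . \tag{7}$$

For $V\times V$ matrices and $\|\eta\|\le1$,

$$\sum_jx_j(A)^+\le\Psi(A)\le\sum_jx_j(A)^++V,\qquad \Psi(A\eta B)\le\Psi(A)+\Psi(B). \tag{8}$$

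The last inequality also holds for $X_k$.

A real diagonal matrix $y$ will be called a *gauge*. By Eq. (7), $\Psi(e^{y'}Ae^{-y})$ is jointly convex in $(y',y)$.

Let $f$ be a nonzero polynomial in $p$ multipliers, with values in a Euclidean space and of degree at most two in each variable. Let $\|f\|_*$ be the largest norm of its coefficients. Then, for a constant $\theta_0>0$,

$$\big|\,\mathbb E\log|f|-\log\|f\|_*\big|\le Cp, \tag{9}$$

$$\mathbb E\,e^{\theta(\log|f|-\mathbb E\log|f|)}\le e^{C\theta^2p}\qquad(|\theta|\le\theta_0). \tag{10}$$

The first bound is a variant of Mahler's inequalities [14].

To prove them, take first $p=1$. Clearly $|f|\le3\|f\|_*$. For a lower bound, project on the direction of the largest coefficient and factorize the resulting scalar polynomial. This gives
$$|f(m)|\ge\|f\|_*\prod_z \frac{|m-z|}{1+|z|},$$
where the product runs over at most two complex roots. By (3), $\mathbb P(|f|\le t\|f\|_*)\le Ct^{\beta/2}$. Hence $\log(|f|/\|f\|_*)$ has a uniformly bounded exponential moment, and both claims follow for $p=1$.

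For general $p$, Eq. (9) is obtained by averaging over one variable at a time. For Eq. (10), reveal the variables one at a time. By Jensen's inequality, each martingale increment satisfies the one-variable bound conditionally on the past. Multiplying these bounds gives (10).

Now divide the lattice into cells $c$ and put $w=V^{-1}\sum_c\log(1+|c|)$, so that $w\le1$. Let $A$ be a product of fixed matrices and at most $N$ independent layers, with $N\ge1$. We claim that

$$\mathbb E\sup_{y',y}\big|\Psi(e^{y'}Ae^{-y})-\mathbb E\Psi(e^{y'}Ae^{-y})\big|\le CV\sqrt{Nw}, \tag{11}$$

where the supremum runs over all gauges that are constant on each cell.

By the Cauchy–Binet formula, the minors of $A$ have degree at most one in each multiplier. Collect into one vector $f$ all minors with the same numbers $|J\cap c|$ and $|I\cap c|$, and discard the vectors that vanish identically. There are at most $e^{2wV}$ vectors, and a cell-constant gauge multiplies each of them by a scalar. The left side of (11) is therefore at most
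$$2\,\mathbb E\max_f\big|\log|f|-\mathbb E\log|f|\big|\le C\big(wV/\theta+\theta NV\big),$$
where we used (10). The choice $\theta=\theta_0\sqrt{w/N}$ proves the claim.

### C. Diagonal Gauges

For $V\times V$ matrices $A_1,\dots,A_n$ and a division into cells, define

$$\Omega=\max\sum_{b=1}^n\log\big|A_b[J_b,I_b]\big| . \tag{12}$$

The maximum is taken over sets with $|J_b\cap c|=|I_{b+1}\cap c|$ for every cell $c$ and every $b<n$. We show that there are cell-constant gauges $y_0,\dots,y_n$, with $y_0=y_n=0$, such that

$$\sum_{b=1}^n\Psi(e^{y_b}A_be^{-y_{b-1}})<\Omega+2nV . \tag{13}$$

The argument is Gurvits' capacity method [15], which has been applied to constrained determinants in Refs. [16,17].

A real polynomial is called stable if it has no zeros with all variables in the open upper half-plane. Differentiating it, or giving a variable a real value, produces a stable polynomial or zero [18].

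Let $Z_b$ be the diagonal matrix equal to $z_{b,c}$ on the cell $c$, and set
$$\mathcal P(z)=\prod_{b=1}^n\det\big(Z_{b-1}+A_b^tZ_bA_b\big).$$
When all variables lie in the upper half-plane, each of these matrices has positive definite imaginary part. Hence $\mathcal P$ is stable, and it remains so when we put $Z_0=Z_n=1$. Its $b$-th factor equals
$$\sum_{J,I}A_b[J,I]^2\prod_c z_{b,c}^{|J\cap c|}\,z_{b-1,c}^{|c|-|I\cap c|}.$$
The coefficient $\mathcal P_*$ of $\prod_{b,c}z_{b,c}^{|c|}$, with $1\le b<n$, is therefore at most $4^{nV}e^{2\Omega}$. For $z=e^{2y}$, the left side of (13) equals $\frac12\log\big(\mathcal P/\prod z_{b,c}^{|c|}\big)$. It is thus enough to prove

$$\inf_{z>0}\frac{\mathcal P(z)}{\prod z_{b,c}^{|c|}}\le4^{nV}\,\mathcal P_* . \tag{14}$$

Give positive values to all variables except $z=z_{b,c}$, and let $\kappa=|c|$. We obtain a polynomial
$$q(z)=\gamma\prod_{i=1}^{p}(z+t_i),\qquad \gamma\ge0,\quad p\le2\kappa,\quad 0\le t_1\le\dots\le t_p .$$
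Put $t_{p+1}=\infty$. If $p<\kappa$ or $t_{\kappa+1}=0$, the infimum of $q(z)/z^\kappa$ is zero. Otherwise choose $z>0$ between $t_\kappa$ and $t_{\kappa+1}$. Then
$$q(z)\le2^p\gamma\, z^\kappa t_{\kappa+1}\cdots t_p\le4^\kappa q_\kappa z^\kappa,$$
where $q_\kappa$ is the coefficient of $z^\kappa$. As a function of the other variables, $q_\kappa$ is again stable or zero, and has nonnegative coefficients. Eliminating the variables one after another proves (14).

When the cells are single sites, the constraint in (12) reads $J_b=I_{b+1}$. Insert independent layers $\eta_b$ between the matrices. The product of minors in (12) is then a coefficient of a minor of the resulting matrix. By (9),

$$\Omega\le\mathbb E_\eta\,\Psi(A_n\eta_{n-1}A_{n-1}\cdots\eta_1A_1)+CnV\qquad\text{(single-site cells)}. \tag{15}$$

Noise was used to join blocks of a matrix product in Refs. [8,19], where it acts on all entries.

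Below, gauges will depend on random matrices. They can always be chosen with rational entries, and hence measurably.

### D. The Limit Spectrum

Let $B_T=Dm_{T-1}D\cdots m_1D$ and $\psi_L(T)=V^{-1}\mathbb E\Psi(e^{-\lambda T}B_T)$. By (8), $\psi_L$ is subadditive in $T$. Since $x_j(B_T)/T\to\lambda_j$ almost surely and these ratios are bounded above, $\psi_L(T)/T\to h_L$. The subadditive ergodic theorem also gives

$$\mathbb E X_k(B_T)\ge T\sum_{j\le k}\lambda_j . \tag{16}$$

The convergence in time is uniform in the size:

$$Th_L\le\psi_L(T)\le Th_L+C\sqrt T . \tag{17}$$

Only the upper bound needs proof. Take $n$ independent copies $A_b$ of $e^{-\lambda T}B_T$, and put $G(y',y)=\mathbb E\Psi(e^{y'}A_1e^{-y})$. For any gauges with $y_0=y_n=0$, convexity gives
$$\sum_bG(y_b,y_{b-1})\ge nG(\bar y,\bar y),\qquad \bar y=\frac1n\sum_by_b .$$
The average of $\bar y$ over lattice translations is a constant gauge. Convexity and translation invariance therefore give $G(\bar y,\bar y)\ge G(0,0)=V\psi_L(T)$.

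Apply this to the gauges in (13), with single-site cells, and use (11) and (15). The result is
$$n\psi_L(T)\le\psi_L(nT)+Cn\sqrt T .$$
Dividing by $n$ and letting $n\to\infty$ proves (17).

For fixed $T$ and $p$, the moment $V^{-1}\mathbb E\,\mathrm{tr}(B_T^tB_T)^p$ does not depend on $L$ once $L$ is large. The norm of $B_T$ is bounded independently of $L$. By polynomial approximation, $\psi_L(T)$ converges to a continuous function $\psi(T)$, locally uniformly in $(\mu,\lambda)$. Together with (17), this proves part (a). It also shows that (17) holds for $\psi$ and $h$.

## IV. Structure of a Degenerate Band

From now on at least two $a_s$ are nonzero. We fix $\mu$, omit it from the notation, and suppose that $h$ is not differentiable at some value of $\lambda$. After multiplying $D$ by a constant, this value is $\lambda=0$.

Write $h_0=h(0)$, and let $-\nu_1$ and $-\nu_2$ be the right and left derivatives there. The band has weight $\delta=\nu_2-\nu_1>0$.

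Let $k_1$ and $k_2$ count the exponents above $\epsilon_L$ and above $-\epsilon_L$, respectively. If $\epsilon_L\to0$ slowly enough, convergence of the convex functions $h_L$ gives

$$\frac{k_i}V\to\nu_i,\qquad\frac1V\sum_{j\le k_i}\lambda_j\to h_0\qquad(i=1,2). \tag{18}$$

### A. Transport inside Cells

The coupling enters only through the following extension of (15) to large cells.

Write $D=\sum_{s\in\mathcal S}b_s\Theta^s$, where $b_s\neq0$ and $\Theta^s$ moves the basis vector at site $i$ to site $i+s$. Choose an edge of the convex hull of $\mathcal S$, with ends $s_+$ and $s_-$. On this edge, the points of $\mathcal S$ next to the two ends can be written as $s_++p_+e$ and $s_--p_-e$. Here $e\in\mathbb Z^d$, and $p_\pm$ are coprime positive integers.

Identify the torus with a box. Let $D_\pm$ be the matrix $\Theta^{-s_\pm}D$ with all entries that wrap around the box deleted. The deletion has rank $o(V)$ as $L\to\infty$.

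Suppose that $J$ is obtained from $I$ by moving $\kappa$ points by $p_+e$, each to a site of the box outside $I$. Then

$$\big|D_+[J,I]\big|=|b_{s_+}|^{|I|-\kappa}\,|b_{s_++p_+e}|^{\kappa}\ge e^{-CV}. \tag{19}$$

To see this, choose a linear function $\ell$ such that $\ell(s-s_+)>\ell(p_+e)>0$ for all $s\in\mathcal S$ other than $s_+$ and $s_++p_+e$. A slight tilt of a linear function supporting the edge has this property. For any bijection $I\to J$ contributing to the minor, the total increase of $\ell$ is $\kappa\,\ell(p_+e)$. The $\kappa$ points of $I\setminus J$ must all move. Each of them must therefore move by $p_+e$, and all other points stay fixed. This proves (19). The same argument applies to $D_-$ and the step $-p_-e$.

Fix an integer $r\ge p_++p_-$. As cells we take disjoint strings $\{i,i+e,\dots,i+(r-1)e\}$ in the box. They can be chosen to cover all but $o(V)$ sites, which we treat as single-site cells. For large $L$ we then have $w\le C(\log r)/r$.

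The steps $p_+e$ and $-p_-e$ connect any site of a string to any other without leaving the string. Indeed, on $p_++p_-$ consecutive sites they realize addition of $p_+$ modulo $p_++p_-$, which is a cyclic permutation.

A point can be transferred to any empty site of its string in fewer than $r$ moves, with all other occupations restored. One takes a simple path between the two sites and advances the points on it, starting from the last. Hence any subset of a string can be turned into any other of the same size in at most $r^2$ moves. All strings can be treated simultaneously in $\tau=2r^2$ steps, alternating $D_+$ and $D_-$.

Now let $A_1,\dots,A_n$ be independent copies of $B_n$, so that the number of blocks equals their duration. Insert the $\tau$ matrices $D_\pm$ between consecutive blocks. By (19), the value of $\Omega$ for our cells exceeds the single-site value for this longer chain by at most $Cn\tau V$.

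Apply (15) to the longer chain, and restore the deleted entries. This changes $\Psi$ by $o(V)$. The translations $\Theta^{-s_\pm}$ can be moved to the end of the product, because they commute with $D$ and preserve the distribution of the layers. What remains is a copy of $B_{n^2+(n-1)\tau}$. By (17), for large $L$,

$$\mathbb E\,\Omega\le nV\,(nh_0+Cr^2). \tag{20}$$

### B. Choice of the Gauge

We now set

$$N=r^5,\qquad W=r^2\sqrt{\log r},\qquad n=(N+1)T,\qquad t=T^{-2/3},\qquad K=T^{1/6}. \tag{21}$$

The integer $r$ stays fixed while $T\to\infty$. The size $L$ tends to infinity with $T$. It is taken so large that (20) holds and that all errors which vanish as $L\to\infty$ at fixed $T$ are less than one. The constants $C$ do not depend on $r$.

Write each block as
$$A_b=B_{b,N}\,\eta_{b,N}\cdots B_{b,1}\,\eta_{b,1}\,B_{b,0},$$
where the $B_{b,l}$ are independent copies of $B_T$ and the $\eta_{b,l}$ are independent layers. Put
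$$G_b(y',y)=\mathbb E_\eta\Psi(e^{y'}A_be^{-y}),$$
the average being over these $N$ layers only.

The infimum of $\sum_bG_b(y_b,y_{b-1})$ over cell-constant gauges with $y_0=y_n=0$ does not depend on the $\eta_{b,l}$. We estimate it by (13), (20) and (11), noting that $\sqrt{Nw}\le CW$. This yields gauges $y_b$, *depending only on the matrices $B_{b,l}$*, such that
$$\mathbb E\sum_bG_b(y_b,y_{b-1})\le nV(nh_0+CW).$$

Next apply (13) and (15), with single-site cells, to the chain
$$B_{b,0}e^{-y_{b-1}},\ B_{b,1},\ \dots,\ B_{b,N-1},\ e^{y_b}B_{b,N}.$$
We obtain gauges $y_{b,l}$, again independent of the layers $\eta$, with $y_{b,0}=y_{b-1}$, $y_{b,N+1}=y_b$ and
$$\sum_{l=0}^N\Psi\big(e^{y_{b,l+1}}B_{b,l}e^{-y_{b,l}}\big)\le G_b(y_b,y_{b-1})+CNV .$$

Finally we multiply all gauges by $1-t$. This will keep the rest of the spectrum away from the band. Choose $b$ uniformly at random, drop it from the notation, and define
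$$\hat B_l=e^{(1-t)y_{b,l+1}}B_{b,l}\,e^{-(1-t)y_{b,l}},\qquad\hat A=\hat B_N\eta_N\cdots\hat B_1\eta_1\hat B_0 .$$
The layers $\eta_l$ are independent of the matrices $\hat B_0,\dots,\hat B_N$. We write $\langle\cdot\rangle=V^{-1}\mathbb E(\cdot)$.

We interpolate by convexity between the chosen gauges and the zero gauge, and use (17) for the latter. Since $Nt\sqrt T\to0$, we find for large $T$

$$\langle\Psi(\hat A)\rangle\le nh_0+CW. \tag{22}$$

Interpolating instead with the constant gauge $(y',y)=(-s/t,0)$ gives, for $s\in\{0,K,-K\}$,

$$\sum_{l=0}^N\langle\Psi(e^{-s}\hat B_l)\rangle\le nh_0+CN+(N+1)\,tT\Big[h\Big(\frac s{tT}\Big)-h_0\Big]. \tag{23}$$

Because $K/(tT)\to0$, the last term is $-(N+1)\nu_1K+o(K)$ for $s=K$, and $(N+1)\nu_2K+o(K)$ for $s=-K$.

For a lower bound, multiply the $n$ gauged blocks with fresh layers between them. The gauges cancel, and the product is a copy of $B_{n^2}$. By subadditivity, (16) and (18),

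$$\sum_l\langle X_k(\hat B_l)\rangle\ge\langle X_k(\hat A)\rangle\ge nh_0-1\qquad(k=k_1,k_2). \tag{24}$$

To combine these estimates, introduce
$$\Gamma_k(M,s)=\sum_{j\le k}\big(s-x_j(M)\big)^++\sum_{j>k}\big(x_j(M)-s\big)^+ .$$
By (8), $\Gamma_k(M,s)\le\Psi(e^{-s}M)-X_k(M)+ks$. Eqs. (22) and (24), used for both values of $k$, give

$$\Big\langle\sum_{k_1<j\le k_2}|x_j(\hat A)|\Big\rangle\le CW . \tag{25}$$

Thus the band has a spread of order $W$, which is much smaller than $\sqrt N$ when $r$ is large.

In the same way, (23) and (24) give, for each $l$ and for $k=k_1,k_2$,

$$\langle\Gamma_k(\hat B_l,0)\rangle\le CN,\qquad\langle\Gamma_{k_1}(\hat B_l,K)\rangle+\langle\Gamma_{k_2}(\hat B_l,-K)\rangle=o(K). \tag{26}$$

They also bound $\sum_l\langle X_k(\hat B_l)\rangle-\langle X_k(\hat A)\rangle$ by $CN$. By subadditivity, for $l\ge1$,

$$\big\langle X_k(\hat B_l)+X_k(\hat B_{l-1})-X_k(\hat B_l\eta_l\hat B_{l-1})\big\rangle\le CN . \tag{27}$$

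### C. Reduction to the Band

We next show that the evolution inside the band is a product of independent factors.

For a sequence of random matrices $M$, with at most $V$ rows and columns, put
$$\rho_M(a)=\limsup_{T\to\infty}\big\langle\#\{j:x_j(M)>a\}\big\rangle .$$
We call $M$ *negligible* if $\rho_M(a)=0$ for all real $a$, and *moderate* if $a\rho_M(a)\to0$ as $a\to+\infty$. The following rules will be used.

1. Both classes are closed under sums and products and under taking blocks. A product of a moderate and a negligible matrix is negligible. These facts follow from Weyl's inequalities.
2. Let $M$ and $M'$ be invertible, with $M^{-1}$ moderate and $M'-M$ negligible. Then $M'^{-1}$ is moderate, by Weyl's inequality for the small singular values. Hence $M'^{-1}-M^{-1}=M'^{-1}(M-M')M^{-1}$ is negligible.
3. If $\langle\sum_jx_j(M)^+\rangle$ is bounded, then $M$ is moderate along a subsequence. Indeed, the counting functions converge along a subsequence. Their limit is monotone, and it is integrable on $(0,\infty)$ by Fatou's lemma.

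We use the third rule finitely many times, and pass to subsequences without further mention.

Take singular value decompositions $\hat B_l=U_l\Sigma_lU_l'$. Split $\Sigma_l=\mathrm{diag}(\Sigma_l^+,\Sigma_l^0,\Sigma_l^-)$ into blocks of sizes $k_1$, $k_2-k_1$ and $V-k_2$. By (26), $(\Sigma^+_l)^{-1}$ and $\Sigma_l^-$ are negligible, while $\Sigma_l^0$ and its inverse are moderate. Put
$$O_l=U'_l\eta_lU_{l-1},\qquad Y_l=\Sigma_lO_l\cdots\Sigma_1O_1\Sigma_0 .$$
The matrices $Y_N$ and $\hat A$ have the same singular values.

We need to control the leading $k\times k$ block of $O_l$, for $k=k_1,k_2$. Let $J,I$ label the largest minor of order $k$ of $\Sigma_lO_l\Sigma_{l-1}$. Its logarithm is at least $X_k(\hat B_l\eta_l\hat B_{l-1})-V$. By (27), each of the nonnegative quantities
$$X_k(\Sigma_l)-\sum_{j\in J}x_j(\Sigma_l),\qquad-\log\big|O_l[J,I]\big|,\qquad X_k(\Sigma_{l-1})-\sum_{j\in I}x_j(\Sigma_{l-1})$$
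has average $\langle\cdot\rangle$ at most $CN$.

For $s>s'$, the first quantity is at least
$$(s-s')\,\big|J\setminus\{1,\dots,k\}\big|-\Gamma_k(\Sigma_l,s)-\Gamma_k(\Sigma_l,s').$$
Take $(s,s')=(K,0)$ for $k_1$ and $(0,-K)$ for $k_2$. Eq. (26) then gives $\langle|J\setminus\{1,\dots,k\}|\rangle\to0$, and the same holds for $I$.

The submatrix of $O_l$ with rows $J$ and columns $I$ is a contraction. By the bound on its determinant and rule 3, it has a moderate inverse. Up to permutations, it differs from the leading block by a matrix of mean rank $o(V)$.

We may assume that the leading blocks of sizes $k_1,k_2$ of all $O_l$ and $Y_l$ are almost surely invertible. Their determinants are polynomials in $U_0,\dots,U_{N-1}$ and the layers, and they do not vanish when all $O_l=1$. An arbitrarily small change of the $U_l$, independent of the layers, therefore makes them nonzero polynomials in the multipliers. We choose it so that every $O_l$ and $Y_l$ changes by at most $1/T$ in norm. By rule 2, the two leading blocks of $O_l$ now have moderate inverses.

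In block notation, define the Schur complement
$$S_l=O_l^{00}-O_l^{0+}(O_l^{++})^{-1}O_l^{+0}.$$
It is moderate. Its inverse is a block of the inverse of the leading $k_2\times k_2$ block, and so is moderate as well. Set
$$F_0=\Sigma_0^0,\qquad F_l=\Sigma^0_lS_l,\qquad R_l=F_l\cdots F_1F_0 .$$
Given the matrices $\hat B$, the factors $F_l$ are independent, since $F_l$ involves only the layer $\eta_l$.

We claim that

$$Y_l=\mathsf L\,\Delta\,\mathsf U,\qquad\Delta=\mathrm{diag}(\Delta^+,\Delta^0,\Delta^-), \tag{28}$$

where $\mathsf L$ and $\mathsf U$ are block lower and upper triangular with identity diagonal blocks, and
$$\mathsf L-1,\qquad\mathsf U-1,\qquad(\Delta^+)^{-1},\qquad\Delta^-,\qquad\Delta^0-R_l$$
are all negligible.

This is clear for $l=0$. Suppose it holds for $l-1$. Then $O_l\mathsf L-O_l$ is negligible. Block Gaussian elimination gives $O_l\mathsf L=\mathsf L'\mathsf D\mathsf U'$ with moderate factors. The first two blocks of $\mathsf D$ have moderate inverses, and the middle one differs negligibly from $S_l$.

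Write $\Sigma_l\mathsf L'=\mathsf L''\Sigma_l$ and $\mathsf U'\Delta=\Delta\mathsf U''$. Every off-diagonal block of $\mathsf L''$ is a product of moderate matrices containing $(\Sigma_l^+)^{-1}$ or $\Sigma_l^-$, and is therefore negligible. The same holds for $\mathsf U''$, with $(\Delta^+)^{-1}$ and $\Delta^-$. Hence
$$Y_l=\mathsf L''\,(\Sigma_l\mathsf D\Delta)\,\mathsf U''\mathsf U$$
has the form (28).

Let $R=R_N$, fix $a'>0$, and put $\chi(x)=(a'-|x|)^+$. A negligible matrix is the sum of a matrix of arbitrarily small norm and a matrix of mean rank $o(V)$. Adding it, or multiplying by one plus it, changes $\langle\sum_j\chi(x_j)\rangle$ by $o(1)$. The blocks $\Delta^\pm$ contribute $o(1)$ to this average. Eq. (28) thus gives
$$\Big\langle\sum_j\chi\big(x_j(R)\big)\Big\rangle=\Big\langle\sum_j\chi\big(x_j(\hat A)\big)\Big\rangle+o(1).$$
By (25), the right side is at least $a'(k_2-k_1)/V-CW-o(1)$. We conclude that, for every $a'$,

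$$\limsup_{T\to\infty}\Big\langle\sum_j\min\big(|x_j(R)|,a'\big)\Big\rangle\le CW . \tag{29}$$

## V. Spreading in Tangent Space

### A. A Single Layer

One layer already prevents the singular values from accumulating at 1, whatever norms are used. Fix the matrices $\hat B$ and two arbitrary real invertible matrices $P,Q$. For $M=PS_lQ$, consider
$$f_\pm=(\det O_l^{++})^2\det(M^tM\pm1)=\sum_{k}(\pm1)^{k_2-k_1-k}\sum_{|I|=|J|=k}\big(\det O_l^{++}\;M[J,I]\big)^2 .$$

By Schur's determinant formula, $\det O_l^{++}\,M[J,I]$ is a linear combination of minors of $O_l$ of order $k_1+k$. It is thus a homogeneous polynomial of degree $k_1+k$ in the entries of $\eta_l$, of degree at most one in each.

Terms with different $k$ have no monomials in common. Hence $\|f_+\|_*=\|f_-\|_*$, and this number is positive because of the term $k=0$. Applying (9) to both polynomials gives

$$\mathbb E_\eta\sum_j\log\big|\coth x_j(M)\big|=\mathbb E_\eta\log|f_+/f_-|\le CV . \tag{30}$$

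This use of a determinant is analogous to the log-Hölder estimate of Craig and Simon [20].

All terms in (30) are nonnegative. We can therefore choose $\epsilon_0>0$, depending only on $\delta$ and on the distribution of $m$, such that

$$\mathbb E_\eta\,\#\{j:|x_j(PF_lQ)|<\epsilon_0\}\le\delta V/4\qquad\text{for all }P,Q\text{ and }l\ge1. \tag{31}$$

### B. Many Layers

Let $F_0,\dots,F_N$ be any independent random invertible matrices of a common size, bounded and with bounded inverses. Suppose that for $l\ge1$ and all invertible $P,Q$,
$$\mathbb E\,\#\{j:|x_j(PF_lQ)|\ge\epsilon_0\}\ge\omega_l\ge0 .$$
Then

$$\mathbb E\sum_j\big|x_j(F_N\cdots F_0)\big|\ge\frac{\epsilon_0}{14\sqrt N}\sum_{l=1}^N\omega_l . \tag{32}$$

The constant does not depend on the dimension. The proof adapts the midpoint argument behind the variance inequality in spaces of nonpositive curvature [21]. We use a cost that grows only linearly, so that a few very large singular values cannot account for the effect.

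Put $H=\epsilon_0\sqrt N$ and
$$\varphi(x)=\begin{cases}x^2/(2H),&|x|\le H,\\ |x|-H/2,&|x|>H,\end{cases}\qquad\mathcal F(M)=\sum_j\varphi\big(x_j(M)\big).$$
For a symmetric matrix $Y$,
$$\mathrm{tr}\,\varphi(Y)=\max_{Z=Z^t,\ \|Z\|\le1}\Big[\mathrm{tr}(ZY)-\frac H2\,\mathrm{tr}\,Z^2\Big],$$
and the maximum is attained at $Z=\varphi'(Y)$. At any other admissible $Z$, the bracket is smaller by at least $\frac H2\|Z-\varphi'(Y)\|_2^2$, where $\|\cdot\|_2$ is the Hilbert–Schmidt norm.

Apply this to $Y+A$ and $Y-A$, with $A$ symmetric and with the trial matrix $Z=\varphi'(Y)$. Adding the two inequalities gives

$$\mathrm{tr}\,\varphi(Y+A)+\mathrm{tr}\,\varphi(Y-A)-2\,\mathrm{tr}\,\varphi(Y)\ge\frac1{4H}\big\|H\varphi'(Y+A)-H\varphi'(Y-A)\big\|_2^2 . \tag{33}$$

The matrix $H\varphi'(Y\pm A)$ is obtained from $Y\pm A$ by truncating its eigenvalues to $[-H,H]$. The two matrices therefore differ by a rank of at most $2\,\mathrm{tr}\,\varphi(Y\pm A)/H$. So the matrix on the right of (33) equals $2A$ up to these two changes of rank.

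Given invertible $P_+$ and $P_-$, take a singular value decomposition $P_+P_-^{-1}=Ue^{2A}U'$, and set $P_0=e^AU'P_-$. Up to orthogonal factors on the left, $P_\pm=e^{\pm A}P_0$. For an invertible $M$, write $P_0M=e^YU''$, with $Y$ symmetric and $U''$ orthogonal.

The eigenvalues of $Y\pm A$ are majorized by the numbers $x_j(e^{\pm A}e^Y)$. This follows from the inequality $\|e^{A+Y}\|\le\|e^Ae^Y\|$ for symmetric matrices [13], applied to exterior powers, together with the equality of determinants. Since $\varphi$ is convex,
$$\mathcal F(P_\pm M)\ge\mathrm{tr}\,\varphi(Y\pm A),\qquad\mathcal F(P_0M)=\mathrm{tr}\,\varphi(Y).$$

Let $\omega$ be the number of indices with $|x_j(P_+P_-^{-1})|\ge\epsilon_0$, and write $\mathcal F_\pm=\mathcal F(P_\pm M)$. Eq. (33) now yields

$$\mathcal F_++\mathcal F_--2\mathcal F(P_0M)\ge\frac{\epsilon_0^2}{4H}\Big[\omega-\frac2H(\mathcal F_++\mathcal F_-)\Big]. \tag{34}$$

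Define $v_l=\inf_P\mathbb E\,\mathcal F(PF_l\cdots F_0)$, the infimum being over invertible $P$. In (34) take
$$M=F_{l-1}\cdots F_0,\qquad P_+=PF_l,\qquad P_-=PF_l',$$
where $F_l'$ is an independent copy of $F_l$. Then $\mathbb E\,\omega\ge\omega_l$. Moreover $P_0$ is independent of $M$, so that $\mathbb E\,\mathcal F(P_0M)\ge v_{l-1}$. Taking expectations, and then the infimum over $P$, we obtain
$$\Big(1+\frac1{2N}\Big)v_l\ge v_{l-1}+\frac{\epsilon_0\,\omega_l}{8\sqrt N}.$$
Since $v_0\ge0$, $\varphi(x)\le|x|$ and $8\sqrt e<14$, iteration proves (32).

### C. Absence of Degenerate Bands

We return to the factors $F_l$ of Section IV C. Let $\tilde F_l$ be obtained from $F_l$ by truncating the logarithms of its singular values to $[-a,a]$. Since $F_l$ and $F_l^{-1}$ are moderate, the quantity
$$\zeta(a)=\limsup_{T\to\infty}\sum_l\big\langle\mathrm{rank}(F_l-\tilde F_l)\big\rangle$$
satisfies $a\,\zeta(a)\to0$ as $a\to\infty$.

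The product $\tilde R=\tilde F_N\cdots\tilde F_0$ has $|x_j(\tilde R)|\le(N+1)a$. The rank of $R-\tilde R$ is at most the sum of the ranks of the $F_l-\tilde F_l$. Using (29) with $a'=(N+1)a$, we find
$$\limsup_{T\to\infty}\Big\langle\sum_j|x_j(\tilde R)|\Big\rangle\le CW+2(N+1)\,a\,\zeta(a).$$

Conditionally on the matrices $\hat B$, Eq. (32) applies to the $\tilde F_l$. By (31) we may take
$$\omega_l=\big(k_2-k_1-\delta V/4-2\,\mathbb E_\eta\,\mathrm{rank}(F_l-\tilde F_l)\big)^+ .$$
Average over the $\hat B$, let $T\to\infty$, and then let $a\to\infty$. We obtain $\frac3{56}\epsilon_0\delta\sqrt N\le CW$, that is,
$$\epsilon_0\,\delta\,r^{5/2}\le C\,r^2\sqrt{\log r}.$$
None of $\epsilon_0$, $\delta$ and $C$ depends on $r$, so this fails for large $r$. Hence $h$ is differentiable in $\lambda$ everywhere.

When convex functions converge locally uniformly to a differentiable function, their one-sided derivatives converge locally uniformly as well. Apply this to $h(\mu',\cdot)$ and to $h_L(\mu',\cdot)$, with $\mu'\to\mu$ and $L\to\infty$. It gives the joint continuity of $n_\lambda$ and Eq. (5).

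It remains to determine the range of $n_\lambda$. The exponents are bounded above uniformly in $L$, so $n_\lambda=0$ for large $\lambda$. As in Section IV A, replacing every $D$ by $D_+$ does not change $\psi(T)$. Since $\Psi\ge\log|\det|$ and $|\det D_+|=|b_{s_+}|^V$,
$$h(\lambda)\ge\log|b_{s_+}|+\mathbb E\log|m|-\lambda .$$
Therefore $n_\lambda\to1$ as $\lambda\to-\infty$. Being continuous, $n_\lambda$ takes every value in $(0,1)$, and its generalized inverse is finite and strictly decreasing. This completes the proof of the theorem.

## VI. Concluding Remarks

For independent multipliers satisfying (3), the temporal density $n_\lambda(\mu,\lambda)$ is a continuous function on the whole $(\mu,\lambda)$-space. The degeneracy found in Ref. [3] at $\mu=\infty$ is removed at every finite $\mu$, and that of uncoupled maps is removed by an arbitrarily weak local coupling. In particular, the fraction of unstable directions has a thermodynamic limit, and the fraction of vanishing exponents tends to zero.

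The theorem has some limitations. It excludes flat portions of the spectrum but not gaps, and the proof gives no value for the constant $g$ in (6). The spatial density $n_\mu$ is not covered, because the spatial transfer matrices do not contain a full diagonal layer of multipliers. Finally, independence is used both in the concentration estimate (11) and in the insertion of transport steps. Multipliers generated by a deterministic chaotic trajectory therefore require further arguments.
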